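\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cV{\mathcal V}
\newcommand\hh{\mathfrak h}
\newcommand\one{\mathbf 1}

\title{Orbifolds of Nikulin type as fixed loci and the Hodge conjecture}
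\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An orbifold of Nikulin type is a deformation of the terminalization of $X/\iota$, where $\iota$ is a symplectic involution on a manifold $X$ of $K3^{[2]}$-type. The general one is not such a quotient. We prove that each of them is bimeromorphic to the $4$-dimensional fixed component of a symplectic involution on a sixfold. The sixfold is a contraction of a manifold of $K3^{[3]}$-type whose N\'eron--Severi lattice contains $E_7(-2)$. We also show that the $42$-dimensional part of $H^4$ which is not generated by $H^2$ comes from Chern classes of hyperholomorphic bundles. As a consequence, the homological motive of every projective orbifold of Nikulin type is generated by that of a $K3$ surface. The standard conjectures hold for all these orbifolds, and the Hodge conjecture holds for all those without real multiplication.
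\end{abstract}

\maketitle

\section{Introduction}

Let $\iota$ be a symplectic involution on a manifold $X$ of $K3^{[2]}$-type. Blowing up the singular surface of $X/\iota$ gives an irreducible symplectic orbifold with $28$ singular points, called a \emph{Nikulin orbifold}. Its deformations are the \emph{orbifolds of Nikulin type}. They depend on $14$ parameters, while the Nikulin orbifolds depend on $13$.

Camere, Garbagnati, G.~Kapustka and M.~Kapustka \cite{CGKK2} studied the $K3$ surface $F\subset X$ fixed by $\iota$. They characterized these surfaces by the presence of $E_7(-2)$ in the N\'eron--Severi lattice, and proved that $F$ and the Nikulin orbifold have Hodge isometric transcendental lattices. On a general deformation, $X$, $\iota$ and $F$ all disappear. Geometric descriptions exist for some families, such as the Prym fibrations of Markushevich and Tikhomirov \cite{MT} and the locally complete family of degree $2$ of \cite{CGKK1}. Our first result describes all the deformations at once. It is again governed by $E_7(-2)$.

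\begin{thm}\label{main}
Every orbifold of Nikulin type is bimeromorphic to the $4$-dimensional component of the fixed locus of a symplectic involution on a sixfold $M$. The sixfold is obtained by contracting $28$ copies of $\PP^3$ in a manifold of $K3^{[3]}$-type whose N\'eron--Severi lattice contains $E_7(-2)$ primitively. Restriction to the fixed fourfold is a Hodge isometry on integral second cohomology.
\end{thm}

We use this to study algebraic cycles. We say that a projective orbifold $Y$ of Nikulin type has \emph{real multiplication} if the Hodge endomorphisms of its rational transcendental lattice form a totally real field different from $\Q$. The moduli spaces of polarized orbifolds of Nikulin type have dimension $13$, and real multiplication occurs only on countably many subvarieties of dimension at most $5$.

\begin{thm}\label{main2}
Let $Y$ be a projective orbifold of Nikulin type. There is a projective $K3$ surface $S$ whose homological motive generates that of $Y$, and Grothendieck's standard conjectures hold for $Y$. If $Y$ does not have real multiplication, then the Hodge conjecture holds for $Y$.
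\end{thm}

We do not settle the case of real multiplication. We show that it is equivalent to the Hodge conjecture for $S\times S$, which is open in general. (A proof for products of $K3$ surfaces was announced in October 2026 and then withdrawn, cf.~\cite{LS}; we make no use of it.) For smooth hyper-K\"ahler varieties, the closest results are the standard conjectures in $K3^{[n]}$-type \cite{CM} and the recent work on the Hodge conjecture in generalized Kummer type \cite{FF,WW}.

The idea of the proof of Theorem \ref{main} is the following. The fourfolds of \cite{MT} are fixed by an involution of a singular moduli space of sheaves. This involution acts trivially on $H^2$. We show that it survives on every locally trivial deformation of the moduli space, and that these deformations have the same period domain as the orbifolds of Nikulin type.

Theorem \ref{main} controls the subring of $H^*(Y,\Q)$ generated by $H^2$. For a manifold of $K3^{[2]}$-type this would be the whole cohomology. Here $H^4(Y,\Q)$ contains a further $42$-dimensional space of Hodge classes, even if $Y$ is very general. On a Nikulin orbifold, $7$ of these classes come from $E_7(-2)\subset\NS(F)$ and $35$ from products of anti-invariant divisors on $X$. Neither description makes sense on a general deformation. We obtain all $42$ classes from Chern classes of explicit stable bundles of rank $4$ on one non-projective Nikulin orbifold, and then transport the bundles along twistor lines. The transport is Verbitsky's method \cite{Ver}, in the form used by Markman \cite{Mar2}. The bundles are modelled on those which O'Grady attaches to a pair of sheaves on a $K3$ surface \cite{OG}.

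Section \ref{sec:prelim} collects known facts and Section \ref{sec:results} gives the precise statements. Theorem \ref{main} is proved in Section \ref{sec:fixed}. The bundles are constructed in Section \ref{sec:bundles}, and Theorem \ref{main2} is deduced in Section \ref{sec:motive}. Section \ref{sec:related} contains complements and an open problem.

\section{Preliminaries}\label{sec:prelim}

In this section we fix the notation and state the results on which we rely. The root lattices $E_7$ and $E_8$ are positive definite, $U$ is the hyperbolic plane, and $L(n)$ is the lattice $L$ with its form multiplied by $n$. We write $\T_X$ for the transcendental lattice of $X$ and $\rho(X)$ for its Picard number.

\subsection{Orbifolds of Nikulin type}\label{subsec:orbifolds}
An orbifold $Y$ of Nikulin type is compact K\"ahler and has $28$ singular points, all of type $\C^4/\pm1$. By \cite{Men1}, its Beauville--Bogomolov form $q$ satisfies
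\[
H^2(Y,\Z)\simeq\Lambda_N:=U(2)^{\oplus3}\oplus E_8(-1)\oplus\langle-2\rangle^{\oplus2},\qquad \int_Y\alpha^4=6\,q(\alpha)^2 .
\]
The polarized form of this Fujiki relation is
\begin{equation}\label{eq:fujiki}
\int_Y\alpha\beta\gamma\delta=2\big(q(\alpha,\beta)q(\gamma,\delta)+q(\alpha,\gamma)q(\beta,\delta)+q(\alpha,\delta)q(\beta,\gamma)\big).
\end{equation}
It defines a non-degenerate pairing on $\Sym^2H^2(Y,\Q)$. Hence there is an orthogonal decomposition
\begin{equation}\label{eq:H4}
H^4(Y,\Q)=\Sym^2H^2(Y,\Q)\oplus P(Y).
\end{equation}
We call the elements of $P(Y)$ \emph{primitive}. We call $\xi\in H^4(Y,\Q)$ \emph{balanced} if the bilinear form $\int_Y\xi\alpha\beta$ is a multiple of $q(\alpha,\beta)$. Primitive classes are balanced, and both notions are preserved by parallel transport.

An \emph{orbifold bundle} is a reflexive sheaf whose reflexive pull-back to each uniformizing chart is locally free. It has Chern classes in $H^*(Y,\Q)$. We write $\kappa_2(\cG)\in H^4(Y,\Q)$ for the degree $4$ part of $\ch(\cG)\exp(-c_1(\cG)/\rk\cG)$, so that
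\[
c_2(\mathcal End\,\cG)=-2\rk(\cG)\,\kappa_2(\cG).
\]
By the Donaldson--Uhlenbeck--Yau theorem for K\"ahler orbifolds \cite{Fau}, an orbifold bundle has a Hermite--Einstein metric if and only if it is slope polystable.

Suppose that $Y$ is projective. The blow-up $\widetilde Y$ of the singular points is smooth. Its rational cohomology is the orthogonal sum of $H^*(Y,\Q)$ and the span of the first three powers of the exceptional divisors. So $H^*(Y,\Q)$ is the realization of a summand $\hh(Y)$ of the homological motive of $\widetilde Y$, and the complement is a sum of Tate motives. Conjectures on algebraic cycles for $Y$ are understood as the corresponding conjectures for $\widetilde Y$, with rational coefficients. The class $c_2$ of an orbifold bundle is algebraic. Indeed the bundle is algebraic by GAGA, and $H^4(Y,\Q)\to H^4(Y_{\rm reg},\Q)$ is an isomorphism.

\subsection{Torelli theorems}\label{subsec:torelli}
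We use the following three groups of results.
\begin{itemize}
\item[(T1)] \emph{Orbifolds of Nikulin type} (\cite[Section 5]{Men2}, \cite[Theorem 1.1]{MR}). Every K\"ahler class $\omega$ contains a hyper-K\"ahler orbifold metric. If $\sigma$ is the symplectic form, the periods of the resulting twistor family are the oriented planes in $\langle{\rm Re}\,\sigma,{\rm Im}\,\sigma,\omega\rangle$. If $\NS(Y)=0$, the K\"ahler cone is the positive cone. Two marked orbifolds in the same connected component of the moduli space and with the same period are bimeromorphic, and they coincide if $\NS=0$.
\item[(T2)] \emph{Manifolds of $K3^{[3]}$-type} (\cite[Theorem 1.3, Lemma 9.2]{Mar1}). Every isometry between their second integral cohomology groups is, up to sign, a parallel transport operator. Two manifolds related by a Hodge isometry are thus bimeromorphic. A parallel transport Hodge isometry which sends a K\"ahler class to a K\"ahler class is induced by an isomorphism. This isomorphism is unique, because automorphisms act faithfully on $H^2$ (\cite[Proposition 10]{Bea}, \cite[Theorem 2.1]{HT}).
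\item[(T3)] \emph{Singular symplectic varieties} (\cite[Theorems 1.1 and 1.3]{BL1}). Let $M$ be a compact K\"ahler symplectic variety with $b_2(M)\geq5$ which is resolved by an irreducible symplectic manifold. The moduli space of marked locally trivial deformations of $M$ is smooth. Its period map is a local isomorphism and is surjective on each connected component.
\end{itemize}

\subsection{The fourfolds of Markushevich and Tikhomirov}\label{subsec:MT}
Let $V$ be a del Pezzo surface of degree $2$. Let $\mu\colon S_0\to V$ be a very general double cover branched along a curve of $|-2K_V|$, with covering involution $i$. Then $S_0$ is a $K3$ surface with $\Pic S_0=\mu^*\Pic V$, and $H:=\mu^*(-K_V)$ has square $4$. Let $M_0$ be the moduli space of $H$-semistable sheaves with Mukai vector $v=(0,H,-2)$. It is fibred over $|H|\simeq\PP^3$ in compactified Jacobians. The following is proved in \cite{MT}.
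\begin{itemize}
\item The sixfold $M_0$ has $28$ singular points. They are the sheaves $\mathcal O_C(-2)\oplus\mathcal O_{C'}(-2)$, where $C+C'\in|H|$ is a pair of smooth rational curves lying over $(-1)$-curves of $V$. Each singularity is the cone over the point--plane incidence variety in $\PP^3\times\PP^{3\vee}$.
\item The map $\tau_0\colon\mathcal F\mapsto i^*\mathcal Ext^1(\mathcal F,\mathcal O(-H))$ is a regular symplectic involution of $M_0$. Its fixed locus has a unique $4$-dimensional component $Y_0$.
\item The fourfold $Y_0$ is fibred over the plane $\mu^*|-K_V|\subset|H|$. The general fibre is a Prym surface, on which the theta divisor $\Theta$ of the Jacobian has type $(1,2)$.
\item The fourfold $Y_0$ has $28$ singular points of type $\C^4/\pm1$ and is birational to a Nikulin orbifold.
\end{itemize}
By the last point and \cite[Theorem 6.16]{BL2}, $Y_0$ is of Nikulin type.

A generic polarization close to $H$ gives a projective resolution $\varphi_0\colon Z_0\to M_0$. Its non-trivial fibres are $28$ spaces of extensions, each isomorphic to $\PP^3$. The manifold $Z_0$ is of $K3^{[3]}$-type, and $H^2(Z_0,\Z)$ is identified with $v^\perp$ in the Mukai lattice of $S_0$, see \cite{Yos}.

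\section{The main results}\label{section: The main results}\label{sec:results}

We now state the three theorems which together give Theorems \ref{main} and \ref{main2}.

\begin{defi}
A \emph{Prym sixfold} is a compact K\"ahler symplectic variety which is a locally trivial deformation of $M_0$.
\end{defi}

\begin{thm}\label{thm:fixed}
Let $M$ be a Prym sixfold.
\begin{enumerate}
\item There is a resolution $Z\to M$ contracting $28$ copies of $\PP^3$, with $Z$ of $K3^{[3]}$-type. The lattice $H^2(M,\Z)$ is the orthogonal complement in $H^2(Z,\Z)$ of a primitive sublattice $G\simeq E_7(-2)$ of $\NS(Z)$.
\item There is a symplectic involution $\tau$ of $M$ whose fixed locus has a unique $4$-dimensional component $Y_M$. It is of Nikulin type, and the restriction $H^2(M,\Z)\to H^2(Y_M,\Z)$ is a Hodge isometry.
\end{enumerate}
Conversely, every orbifold of Nikulin type is bimeromorphic to some $Y_M$. A manifold of $K3^{[3]}$-type is bimeromorphic to a Prym sixfold if and only if its N\'eron--Severi lattice contains a primitive copy of $E_7(-2)$ whose orthogonal complement in $H^2$ is isometric to $\Lambda_N$.
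\end{thm}

The second theorem concerns the part of the cohomology which is not generated by $H^2$.

\begin{thm}\label{thm:primitive}
Let $Y$ be an orbifold of Nikulin type. Its odd rational cohomology vanishes and $\dim P(Y)=42$. Every primitive class is a rational linear combination of second Chern classes of holomorphic orbifold bundles. In particular, if $Y$ is projective, every primitive class is algebraic.
\end{thm}

The Betti numbers in this statement are known, see \cite{FM}. We recover them while making $P(Y)$ explicit.

For a projective $K3$ surface $S$ we denote by $\mathfrak t(S)$ the summand of its homological motive whose realization is $\T_S\otimes\Q$.

\begin{thm}\label{thm:motive}
Let $Y$ be a projective orbifold of Nikulin type. There is a projective $K3$ surface $S$ with a Hodge isometry $\T_S\otimes\Q\simeq\T_Y\otimes\Q$ induced by an algebraic cycle. Moreover, with $\mathfrak m:=\mathfrak t(S)\oplus\one(-1)^{\oplus\rho(Y)}$, there is an isomorphism of homological motives
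\begin{equation}\label{eq:motive}
\hh(Y)\simeq\one\oplus\mathfrak m\oplus\big(\Sym^2\mathfrak m\oplus\one(-2)^{\oplus42}\big)\oplus\mathfrak m(-2)\oplus\one(-4).
\end{equation}
\end{thm}

Let $E_Y$ be the algebra of Hodge endomorphisms of $\T_Y\otimes\Q$. It is a totally real or a CM field \cite{Zar}.

\begin{cor}\label{cor:conjectures}
Let $Y$ and $S$ be as in Theorem \ref{thm:motive}.
\begin{enumerate}
\item The standard conjectures hold for $Y$.
\item The Hodge conjecture holds for $Y$ if and only if it holds for $S\times S$.
\item If $E_Y=\Q$, the Hodge conjecture holds for $Y$. If $E_Y$ is a CM field, it holds for all powers of $Y$. In particular it holds for $Y$ whenever $\rho(Y)\in\{3,5,9\}$ or $\rho(Y)\geq11$.
\item Every Hodge isometry $\T_Y\otimes\Q\to\T_{Y'}\otimes\Q$, where $Y'$ is a projective orbifold of Nikulin type or a projective $K3$ surface, is algebraic.
\end{enumerate}
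\end{cor}

\section{Proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

We first compute $H^2(M_0,\Z)$, then deform the involution, and finally compare the two period maps.

\begin{lemma}\label{lem:H2}
The lattice $H^2(M_0,\Z)$ has rank $16$ and discriminant $2^8$. It is the orthogonal complement in $H^2(Z_0,\Z)$ of a primitive sublattice $G\simeq E_7(-2)$. The involution $\tau_0$ acts trivially on it.
\end{lemma}

\begin{proof}
By the Leray spectral sequence, $H^2(M_0,\Z)$ is the group of classes on $Z_0$ which vanish on the $28$ exceptional fibres. The degree of $x\in v^\perp$ on a line of the fibre attached to $C+C'$ is, up to sign, the Mukai pairing of $x$ with $v(\mathcal O_C(-2))=(0,C,-1)$. The $(-1)$-curves generate $\Pic V$. Hence $H^2(M_0,\Z)=R^\perp$, where
\[
R:=\{(0,\mu^*D,K_V\cdot D)\mid D\in\Pic V\}\simeq(\Pic V)(2).
\]
This lattice is primitive, of rank $8$ and discriminant $2^8$. It contains $v$, which corresponds to $D=-K_V$. So $G:=R\cap v^\perp\simeq K_V^\perp(2)\simeq E_7(-2)$.

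The algebraic part of $R^\perp\otimes\Q$ has rank $2$ and is spanned by
\[
f=(0,0,1),\qquad g=(2,-H,0),\qquad\text{with}\quad (f,f)=0,\quad (f,g)=-2 .
\]
Up to sign, $f$ is the pull-back of the hyperplane class of $|H|$, so $\tau_0$ fixes it. An isometry of a non-degenerate plane which fixes a nonzero isotropic vector is the identity. Since $\tau_0$ is symplectic, it also acts trivially on the transcendental lattice.
\end{proof}

Consider the following conditions on a Prym sixfold $M$. They hold for $M_0$.
\begin{itemize}
\item[(a)] There is a projective resolution $\varphi\colon Z\to M$ contracting $28$ copies of $\PP^3$, with $Z$ of $K3^{[3]}$-type.
\item[(b)] There is an involution $\tau$ acting trivially on $H^2(M,\Z)$, whose fixed locus has a unique $4$-dimensional component $Y_M$, and $Y_M$ is of Nikulin type.
\end{itemize}

\begin{prop}\label{prop:deform}
Let $\mathcal M\to B$ be a locally trivial family of Prym sixfolds over a ball. If one fibre $M$ satisfies {\rm(a)} and {\rm(b)}, then $\varphi$ and $\tau$ extend to the family and all fibres satisfy {\rm(a)} and {\rm(b)}. The fixed fourfolds form a locally trivial family.
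\end{prop}

\begin{proof}
\textbf{Step 1: two simultaneous resolutions.} The exceptional divisor of the blow-up of a singular point has two projections to $\PP^3$. A crepant resolution amounts to choosing, at each singular point, one of them to contract. Since $\mathcal M$ is locally trivial and $B$ is simply connected, the resolutions $\varphi$ and $\tau\circ\varphi$ extend to simultaneous resolutions
\[
\varphi^+\colon\mathcal Z^+\to\mathcal M,\qquad\varphi^-\colon\mathcal Z^-\to\mathcal M .
\]
Both have the fibre $Z$ over $M$. We identify all the groups $H^2(Z_t^\pm,\Z)$ with $H^2(Z,\Z)$ by parallel transport. As $\tau^*$ is the identity, the two pull-back maps $H^2(M_t,\Z)\to H^2(Z,\Z)$ coincide.

Let $a\in H^2(Z,\Z)$ be a $\varphi$-ample class orthogonal to $H^2(M,\Z)$. The manifolds $Z_t^\pm$ are in Fujiki's class $\mathcal C$. Their space $H^{2,0}$ is spanned by the pull-back $\sigma_t$ of the symplectic form of $M_t$, whose class lies in $H^2(M_t,\C)$. The Fujiki relation is topological, so it gives $\int a\,\sigma_t^3\bar\sigma_t^2=0$. Therefore $a$ has type $(1,1)$ on $Z_t^\pm$. It is the class of a line bundle which is positive on the exceptional fibres.

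Let $\omega$ be a K\"ahler class on $M_t$. For small $\epsilon>0$, the class $\omega+\epsilon a$ is then K\"ahler on both $Z_t^+$ and $Z_t^-$. This proves (a) for $M_t$.

\textbf{Step 2: the involution.} The identification $H^2(Z_t^+,\Z)=H^2(Z_t^-,\Z)$ is a parallel transport operator. It preserves the period and a K\"ahler class. By (T2) it is induced by a unique isomorphism $\psi_t\colon Z_t^+\to Z_t^-$.

Each $\psi_t$ extends to an isomorphism of Kuranishi families. By the local Torelli theorem it thus extends to the nearby fibres of $\mathcal Z^\pm$. By uniqueness, the $\psi_t$ form an isomorphism $\mathcal Z^+\to\mathcal Z^-$, which is the identity on $Z$.

The contracted curves are those of degree zero for $\omega$, so $\psi_t$ preserves them. Hence the isomorphism descends to an automorphism $\tau$ of $\mathcal M$ over $B$, extending the given one. Its square is the identity on $M$. By continuity $\tau^2$ lifts to $\mathcal Z^+$ and acts trivially on $H^2(Z_t^+,\Z)$. So it is the identity, by (T2).

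\textbf{Step 3: the fixed locus.} Near a fixed point, local triviality allows us to lift a coordinate vector field of $B$ to $\mathcal M$. Averaging makes the lift $\tau$-invariant, and its flow trivializes the pair $(\mathcal M,\tau)$ in that direction. By induction on $\dim B$, the pair is locally a product. So the union of the $4$-dimensional components of the fixed loci is a proper locally trivial family over $B$. Its fibres are K\"ahler. They are symplectic because $\tau$ acts trivially on $H^2$. Thus they are of Nikulin type.
\end{proof}

\begin{lemma}\label{lem:isometry}
The restriction $\nu^*\colon H^2(M_0,\Z)\to H^2(Y_0,\Z)$ is a bijective isometry.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:deform} to the locally trivial Kuranishi family of $M_0$. By (T3), $\nu^*$ maps an open subset of the quadric of isotropic vectors of $H^2(M_0,\C)$ to isotropic vectors. Hence $q(\nu^*x)=\lambda\,(x,x)$ for a constant $\lambda$. Restricting a K\"ahler class shows that $\lambda>0$.

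The class $g$ has rank $2$, so it restricts to $\pm2\Theta$ on a smooth Jacobian. On the Prym surface we have $\Theta^2=4$. Therefore $\int_{Y_0}f^2g^2=16$. On the other hand, \eqref{eq:fujiki} gives $\int_{Y_0}f^2g^2=4\lambda^2(f,g)^2=16\lambda^2$. So $\lambda=1$. Both lattices have rank $16$ and discriminant $2^8$, hence $\nu^*$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Every Prym sixfold is joined to $M_0$ by a finite chain of Kuranishi families. So (1) and (2) follow from Proposition \ref{prop:deform} and Lemmas \ref{lem:H2} and \ref{lem:isometry}.

Fix a marking of $Y_0$ and mark $M_0$ through $\nu^*$. Let $\mathfrak Y$ and $\mathfrak M$ be the connected components of the two marked moduli spaces containing these points. Let $Y$ be of Nikulin type, marked so that it lies in $\mathfrak Y$. By (T3) some $M\in\mathfrak M$ has the same period. A path from $M_0$ to $M$ gives, by Proposition \ref{prop:deform}, a path in $\mathfrak Y$ with the same periods, ending at $Y_M$. By (T1), $Y$ and $Y_M$ are bimeromorphic.

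The condition in the last assertion is necessary by (1). Conversely, let $Z$ be of $K3^{[3]}$-type and let $G'\subset\NS(Z)$ be a primitive copy of $E_7(-2)$ with $G'^\perp\simeq\Lambda_N$. Write $H^2(Z,\Z)=v'^\perp$ in an even unimodular lattice of signature $(4,20)$, where $v'^2=4$. Let $R'$ be the orthogonal complement of $\Lambda_N$ in this lattice.

The lattice $R'$ has rank $8$ and discriminant group $(\Z/2\Z)^8$. So $R'(\frac12)$ is unimodular, and it is the unique unimodular overlattice of $\langle2\rangle\oplus E_7(-1)$. Thus $(R',v')\simeq(R,v)$. Every isometry of the discriminant form of $\Lambda_N$ lifts to $\Lambda_N$, by \cite[Theorem 1.14.2]{Nik2}. We therefore get an isometry $H^2(Z,\Z)\to H^2(Z_0,\Z)$ sending $G'$ to $G$. It takes the period of $Z$ to a period in $G^\perp\otimes\C$, which by (T3) is that of some $M\in\mathfrak M$. By (T2), $Z$ is bimeromorphic to the resolution of $M$.
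\end{proof}

\begin{rem}
If $Y$ is projective with $\rho(Y)=1$, then $Y\simeq Y_M$. Indeed the birational map is an isomorphism in codimension one and preserves an ample class.
\end{rem}

\section{Hyperholomorphic bundles and the proof of Theorem \ref{thm:primitive}}\label{sec:bundles}

For $Y$ of Nikulin type, let $C(Y)\subset H^4(Y,\Q)$ be the span of the second Chern classes of holomorphic orbifold bundles. Let $A(Y)$ be the space of classes which every parallel transport operator $H^4(Y,\Q)\to H^4(Y',\Q)$ sends into $C(Y')$. By definition, parallel transport preserves the spaces $A(Y)$. So it is enough to prove $P(Y)\subset A(Y)$ for a single $Y$.

\subsection{Transport along twistor lines}
The next two statements are due to Verbitsky in the smooth case, see \cite{Ver,Mar2}. We include the proofs to show that they apply to orbifolds.

\begin{lemma}\label{lem:hyper}
Let $\cA$ be an orbifold bundle on $Y$, polystable for a K\"ahler class $\omega$, with $c_1(\cA)=0$ and $c_2(\cA)$ balanced. Then the underlying smooth bundle has a holomorphic structure on each fibre of the twistor family of $\omega$. This structure is polystable for the K\"ahler class of the hyper-K\"ahler metric.
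\end{lemma}

\begin{proof}
Let $I,J,K$ be the complex structures of the metric, $I$ being the given one. Let $F$ be the curvature of the Hermite--Einstein connection. It has type $(1,1)$ and is primitive for $I$, so it is pointwise orthogonal to $\omega_I$, $\omega_J$ and $\omega_K$.

Let $\eta$ be a real $2$-form with these properties, and let $\eta^+$ and $\eta^-$ be its $J$-invariant and $J$-anti-invariant parts. The pointwise Hodge--Riemann relations give
\[
\tfrac12\,\eta^2\omega_I^2=(-|\eta^+|^2-|\eta^-|^2)\,{\rm vol},\qquad
\tfrac12\,\eta^2\omega_J^2=(-|\eta^+|^2+|\eta^-|^2)\,{\rm vol}.
\]
By Chern--Weil theory, $\int c_2(\cA)(\omega_I^2-\omega_J^2)$ is a positive multiple of $\|F^-\|^2$. This integral vanishes, because $c_2(\cA)$ is balanced and $q(\omega_I)=q(\omega_J)$.

So $F$ has type $(1,1)$ for $I$ and $J$, and hence for every complex structure of the twistor family. It is primitive for each of them. The connection therefore defines a Hermite--Einstein holomorphic bundle on every fibre.
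\end{proof}

\begin{prop}\label{prop:transport}
Let $\cG$ be an orbifold bundle on $Y$ which is slope stable for a non-empty open set of K\"ahler classes. If $\kappa_2(\cG)$ is balanced, then $\kappa_2(\cG)\in A(Y)$.
\end{prop}

\begin{proof}
The bundle $\cA=\mathcal End\,\cG$ satisfies the assumptions of Lemma \ref{lem:hyper}. Mark $Y$, and let $Y'$ be a marked orbifold in the same connected component. We have to transport $\cA$ to $Y'$.

Call a positive plane in $\Lambda_N\otimes\mathbb R$ generic if no nonzero vector of $\Lambda_N$ is orthogonal to it. The twistor family of a very general K\"ahler class has a fibre with generic period. Choose such fibres $Y_1$ for $Y$ and $Y_2$ for $Y'$, using on $Y$ a class for which $\cG$ is stable.

The periods of $Y_1$ and $Y_2$ are joined by a chain of generic planes in which consecutive planes lie in a positive $3$-space. As the period domain is connected and generic planes are dense, it suffices to check this for two planes $\langle a,b\rangle$ and $\langle a',b'\rangle$ close to a given one. Choose a very general $c$ such that $\langle a,b,c\rangle$, $\langle a,b',c\rangle$ and $\langle a',b',c\rangle$ are positive. Then
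\[
\langle a,b\rangle,\quad\langle a,c\rangle,\quad\langle b',c\rangle,\quad\langle a',b'\rangle
\]
is such a chain. By (T1), the chain lifts to a chain of twistor families starting at $Y_1$, and the lift ends at $Y_2$.

On an orbifold with $\NS=0$ every torsion-free sheaf has slope zero. So polystability there does not depend on the K\"ahler class. We can therefore apply Lemma \ref{lem:hyper} to each twistor family in turn, from $Y$ to $Y'$.
\end{proof}

\subsection{The primitive classes of a Nikulin orbifold}\label{subsec:model}
Let $S$ be a $K3$ surface with a symplectic involution $\iota$, with fixed points $p_1,\dots,p_8$. Write $H^2(S,\Q)=H_+\oplus H_-$ for the eigenspaces, of dimensions $14$ and $8$. The group $\Gamma=\{1,s,s',j\}$ acts on $S\times S$ by
\[
s(x,y)=(y,x),\qquad s'(x,y)=(\iota y,\iota x),\qquad j(x,y)=(\iota x,\iota y).
\]
The fixed surfaces $\Delta$ of $s$ and $\Delta'$ of $s'$ meet transversally at the points $(p_k,p_k)$. Let $\beta\colon W\to S\times S$ be the fibre product of their blow-ups, with exceptional divisors $D$ and $D'$. Then $D\cap D'$ is the disjoint union of eight surfaces $Q_k\simeq\PP^1\times\PP^1$. The restrictions of $D$ and $D'$ to $Q_k$ are $\mathcal O(-1,0)$ and $\mathcal O(0,-1)$.

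Near $Q_k$, the manifold $W$ is a product of two blow-ups of $\C^2$ at the origin, and each of $s$, $s'$ acts by $-1$ on one factor. It follows that $W/s$ is the blow-up of $S^{[2]}$ along the surface fixed by $\iota^{[2]}$. Hence
\[
Y_S:=W/\Gamma
\]
is the Nikulin orbifold of $(S^{[2]},\iota^{[2]})$. Let $\pi\colon W\to Y_S$ be the quotient map. We identify $H^*(Y_S,\Q)$ with $H^*(W,\Q)^\Gamma$, compute intersection numbers on $W$, and omit $\beta^*$ from the notation.

The space $H^2(Y_S,\Q)$ is spanned by $D$, $D'$ and the classes $\hat a:=a\otimes1+1\otimes a$ with $a\in H_+$. Formula \eqref{eq:fujiki} holds on $W$ with $q$ replaced by $q_0:=2q$. We have $\beta_*D^2=-[\Delta]$ and $\beta_*D'^2=-[\Delta']$, while $\beta_*$ kills $D$, $D'$ and $DD'$. It follows that $H_+$, $D$ and $D'$ are mutually orthogonal, and that
\[
q_0(\hat a)=a^2,\qquad q_0(D)=q_0(D')=-2 .
\]
Let $o\in H^4(S,\Z)$ be the class of a point, and put $\varpi:=o\otimes1+1\otimes o$.

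\begin{lemma}\label{lem:primitive}
The odd rational cohomology of $Y_S$ vanishes, and $P(Y_S)=P'\oplus P''$. Here $P'\subset H_-\otimes H_-$ is the $35$-dimensional space of traceless symmetric tensors, and
\[
P''=\Big\{\sum t_k[Q_k]\ \Big|\ \sum t_k=0\Big\}
\]
has dimension $7$. Moreover, the class $c:=-4\varpi+\frac12(D^2+D'^2)$ is balanced.
\end{lemma}

\begin{proof}
By the blow-up formula, $W$ has no odd cohomology and
\[
H^4(W,\Q)^\Gamma=\Q\varpi\oplus\Sym^2H_+\oplus\Sym^2H_-\oplus D\cdot H_+\oplus D'\cdot H_+\oplus\bigoplus_k\Q[Q_k].
\]
The dimension is $1+105+36+14+14+8=178$. So $\dim P(Y_S)=178-136=42$.

A symmetric tensor in $H_-\otimes H_-$ is orthogonal to $\hat a\hat b$, $\hat aD$, $\hat aD'$ and $DD'$. Its products with $D^2$ and $D'^2$ are, up to sign, its trace. The class $[Q_k]$ has product $1$ with $DD'$, and product $0$ with all the other monomials just listed. So $P'\oplus P''\subset P(Y_S)$, and the dimensions agree.

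For the last assertion, we have $\varpi\hat a^2=2a^2$ and $\varpi D^2=\varpi D'^2=-2$. From \eqref{eq:fujiki} we get $D^2\hat a^2=D'^2\hat a^2=-4a^2$, $D^4=D'^4=24$ and $D^2D'^2=8$. Hence
\[
c\,\hat a^2=-12a^2,\qquad c\,D^2=c\,D'^2=24,\qquad c\,\hat aD=c\,\hat aD'=c\,DD'=0 .
\]
So the bilinear form defined by $c$ is $-12q_0$.
\end{proof}

\subsection{A $K3$ surface without curves}\label{subsec:surface}
We choose $S$ so that stability is easy to check. Write the $K3$ lattice as $U^{\oplus3}\oplus E_8(-1)^{\oplus2}$. Let $u$ and $m$ be vectors of square $-4$ in the first and in the second copy of $U$. Fix simple roots of $E_8(-1)$, and let $\hgt$ be the linear form equal to $1$ on each of them. It vanishes on no root. Put
\[
\Xi:=\{\hgt(y+z)\,u+l\,m+(y,z)\mid y,z\in E_8(-1),\ l\in\Z\}.
\]
This is a primitive negative definite sublattice of rank $17$. The displayed vector has square
\[
-4\hgt(y+z)^2-4l^2+y^2+z^2 .
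\]
This is never $-2$, because $y^2+z^2=-2$ forces $y+z$ to be a root.

From now on $S$ is a $K3$ surface with $\NS(S)=\Xi$. It contains no curves, so its K\"ahler cone is the positive cone. The isometry exchanging the two copies of $E_8(-1)$ fixes $\Xi^\perp$, because $\Xi$ contains all vectors $(y,-y)$. By the Torelli theorem it is induced by a symplectic involution $\iota$.

The fourfold $S\times S$ contains no divisors, so every meromorphic section of a vector bundle on it is holomorphic. Let $\mathsf Q$ be the abelian category of coherent sheaves on $S\times S$ modulo torsion sheaves. The subobjects of a vector bundle in $\mathsf Q$ correspond to its saturated subsheaves. The absence of divisors gives:
\begin{itemize}
\item[$(*)$] Non-isomorphic line bundles are non-isomorphic simple objects of $\mathsf Q$. A non-split extension of line bundles remains non-split in $\mathsf Q$.
\end{itemize}

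As a map of orbifolds, $\pi$ is finite and flat of degree $4$. It is a composition of two double covers, and it is ramified along $D+D'$. So for a vector bundle $\cV$ on $S\times S$, the sheaf $\pi_*\cV$ is an orbifold bundle. Below, $\pi^*$ is the pull-back of orbifold bundles.

\subsection{The bundles which give $P'$}
Let $e$ be a simple root of $E_8(-1)$ and let $x$ be a root with $e\cdot x=1$. Let $L_1$ and $L_2$ be the line bundles on $S$ with classes
\[
u+(e+x,-x)\qquad\text{and}\qquad u+(e,0).
\]
These classes have the same component $b$ in $H_+$. Their components in $H_-$ are
\[
r_1=\tfrac12(e+2x,-e-2x),\qquad r_2=\tfrac12(e,-e),
\]
and they satisfy $r_1^2=-3$, $r_2^2=-1$ and $r_1r_2=0$.

\begin{prop}\label{prop:first}
The rank $4$ bundle $\cG':=\pi_*(L_1\boxtimes L_2)$ is slope stable for every K\"ahler class, and
\[
\kappa_2(\cG')=c+2(r_1\otimes r_2+r_2\otimes r_1).
\]
\end{prop}

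\begin{proof}
Put $\cV=L_1\boxtimes L_2$. The natural map $\pi^*\cG'\to\bigoplus_{\gamma\in\Gamma}\gamma^*\cV$ is generically an isomorphism. A subsheaf of $\cG'$ therefore gives a $\Gamma$-invariant subobject of this sum in $\mathsf Q$, of the same rank. The four line bundles are distinct, so by $(*)$ every subobject is a partial sum. As $\Gamma$ permutes them transitively, $\cG'$ has no subsheaf of rank $1$, $2$ or $3$. Hence it is stable.

A double cover $\phi$ with involution $t$ and ramification divisor $D_\phi$ gives, for every bundle $\mathcal W$, an exact sequence
\[
0\to t^*\mathcal W(-D_\phi)\to\phi^*\phi_*\mathcal W\to\mathcal W\to0 .
\]
Using it twice, we see that $\pi^*\cG'$ has a filtration with quotients
\[
\cV,\qquad s^*\cV(-D),\qquad s'^*\cV(-D'),\qquad j^*\cV(-D-D').
\]
So $c_1(\cG')/4=\hat b-\frac12(D+D')$. Put $w=r_1\otimes1+1\otimes r_2$. Then $j^*w=-w$ and $s'^*w=-s^*w$. After subtracting $c_1(\cG')/4$, the four Chern roots become
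\[
\pm\big(w+\tfrac12(D+D')\big),\qquad\pm\big(s^*w+\tfrac12(D'-D)\big).
\]
Consequently
\[
\kappa_2(\cG')=w^2+s^*w^2+D(w-s^*w)+D'(w-s'^*w)+\tfrac12(D^2+D'^2).
\]
The two mixed terms vanish, since $s$ is the identity on $D$ and $s'$ is the identity on $D'$. Finally,
\[
w^2+s^*w^2=(r_1^2+r_2^2)\varpi+2(r_1\otimes r_2+r_2\otimes r_1),
\]
and $r_1^2+r_2^2=-4$.
\end{proof}

\subsection{The bundles which give $P''$}
After replacing $m$ by $-m$ if necessary, we may assume that $q(\hat m,\omega)>0$ for some K\"ahler class $\omega$ on $Y_S$. Let $L$ be the line bundle of class $m$. It is $\iota$-invariant. Choose a linearization, and let $\varepsilon_k=\pm1$ be its action on the fibre at $p_k$.

Since $S$ has no curves and $\chi(L)=0$, all the cohomology of $L$ vanishes. The holomorphic Lefschetz formula then gives
\[
\sum_k\varepsilon_k=0 .
\]
The bundle $L^{-2}$ has cohomology only in degree $1$, of dimension $6$, and all its signs are $+1$. By the same formula $\iota$ has trace $-8/4=-2$ on $H^1(L^{-2})$. So the invariant part has dimension $2$, and there is a non-split equivariant extension
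\[
0\to L^{-1}\to\cE\to L\to0 .
\]
We have $c_1(\cE)=0$ and $\ch_2(\cE)=-4o$. The involution acts on the fibre of $\cE$ at $p_k$ by the scalar $\varepsilon_k$.

The bundle $\cV:=\cE\boxtimes\mathcal O_S$ is $j$-equivariant. The $j$-invariant part $\cG''$ of $\pi_*\cV$ is a direct summand, hence an orbifold bundle. It has rank $4$.

\begin{prop}\label{prop:second}
The bundle $\cG''$ is slope stable for every K\"ahler class $\omega$ with $q(\hat m,\omega)>0$, and
\[
\kappa_2(\cG'')=c+\sum_k\varepsilon_k[Q_k].
\]
\end{prop}

\begin{proof}
The natural map $\pi^*\cG''\to\cV\oplus s^*\cV$ is generically an isomorphism. We claim that its first component fits in an exact sequence
\begin{equation}\label{eq:sequence}
0\to s^*\cV(-D-D')\to\pi^*\cG''\to\cV\to\bigoplus_{\varepsilon_k=-1}\cV|_{Q_k}\to0 .
\end{equation}
Away from the $Q_k$, this is the sequence of the orbifold double cover $[W/j]\to Y_S$.

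At a point of $Q_k$, choose local equations $z$ of $D$ and $z'$ of $D'$, such that $s$ changes only the sign of $z$ and $s'$ only that of $z'$. There $\cV$ is a sum of two trivial line bundles on which $j$ acts by $\varepsilon_k$. For each summand, the invariant sections are freely generated over $\mathcal O_{Y_S}$ by $1,zz'$ if $\varepsilon_k=1$, and by $z,z'$ if $\varepsilon_k=-1$. The images of these generators in $\cV\oplus s^*\cV$ are
\[
(1,1),\ (zz',-zz')\qquad\text{and}\qquad(z,-z),\ (z',z')
\]
respectively. In both cases the kernel of the first projection is generated by $(0,zz')$. Its image is the unit ideal in the first case and the ideal $(z,z')$ of $Q_k$ in the second. This proves the claim.

From \eqref{eq:sequence} we get $c_1(\cG'')/4=-\frac12(D+D')$ and
\[
\kappa_2(\cG'')=-4\varpi+\tfrac12(D+D')^2-\sum_k(1-\varepsilon_k)[Q_k].
\]
Since $DD'=\sum_k[Q_k]$, this is the stated formula.

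We turn to stability. By $(*)$, the objects $\cV$ and $s^*\cV$ of $\mathsf Q$ have no common simple factor, and each has exactly one nonzero proper subobject. So the only nonzero proper $\Gamma$-invariant subobject of their sum is $(L^{-1}\boxtimes\mathcal O)\oplus(\mathcal O\boxtimes L^{-1})$. Hence the only nonzero proper saturated subsheaf of $\cG''$ is the $j$-invariant part $\mathcal F$ of $\pi_*(L^{-1}\boxtimes\mathcal O)$.

The sheaf $\mathcal F$ has rank $2$. The analogue of \eqref{eq:sequence} gives $c_1(\mathcal F)=-\hat m-D-D'$, so
\[
\tfrac12c_1(\mathcal F)-\tfrac14c_1(\cG'')=-\tfrac12\hat m .
\]
By \eqref{eq:fujiki}, $\hat m\,\omega^3$ has the sign of $q(\hat m,\omega)$. Thus $\mathcal F$ has smaller slope than $\cG''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primitive}]
By Lemma \ref{lem:primitive}, it remains to show that $P'$ and $P''$ lie in $A(Y_S)$. Since $r_1r_2=0$ and $\sum\varepsilon_k=0$, the classes $\kappa_2(\cG')$ and $\kappa_2(\cG'')$ are balanced. By Proposition \ref{prop:transport} they lie in $A(Y_S)$. The opposite linearization of $L$ gives $c-\sum\varepsilon_k[Q_k]\in A(Y_S)$ as well. Therefore $A(Y_S)$ contains
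\[
c,\qquad\sum_k\varepsilon_k[Q_k],\qquad r_1\otimes r_2+r_2\otimes r_1,
\]
the last one for every choice of $e$ and $x$.

Identify $H_-$ with $E_8\otimes\Q$ up to scale. For fixed $e$, the vectors $e+2x$ span a nonzero subspace of $e^\perp$ which is invariant under the Weyl group of $E_7$. So they span $e^\perp$. Suppose that an element of $P'$ is orthogonal to all the tensors $r_1\otimes r_2+r_2\otimes r_1$. Viewed as a self-adjoint endomorphism, it has every simple root as an eigenvector. Adjacent simple roots are not orthogonal, so they have the same eigenvalue. The Dynkin diagram is connected, hence the endomorphism is scalar. Being traceless, it is zero. Thus $P'\subset A(Y_S)$.

For $P''$ we use monodromy. All $K3$ surfaces with a symplectic involution are deformation equivalent as pairs \cite{Nik1}. Among them are the smooth intersections of three quadrics
\[
F_i(x_0,\dots,x_3)+G_i(y_0,y_1)=0,\qquad i=1,2,3,
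\]
in $\PP^5$, with the involution $y\mapsto-y$, see \cite{vGS}. The fixed points are the eight points $F_1=F_2=F_3=0$ of $\PP^3$. By the uniform position theorem, their monodromy group is the full symmetric group.

A family of pairs $(S,\iota)$ gives a family of orbifolds $Y_S$. So every permutation of the classes $[Q_k]$ is induced by a parallel transport operator of $Y_S$. The representation $P''$ of the symmetric group is irreducible and meets $A(Y_S)$ non-trivially. Hence $P''\subset A(Y_S)$.
\end{proof}

\section{The associated $K3$ surface and the proof of Theorem \ref{thm:motive}}\label{sec:motive}

In this section $Y$ is a projective orbifold of Nikulin type.

\begin{prop}\label{prop:K3}
There is a projective $K3$ surface $S$ with an algebraic Hodge isometry $\T_S\otimes\Q\to\T_Y\otimes\Q$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:fixed}, $Y$ is bimeromorphic to $Y_M$ for a Prym sixfold $M$ with resolution $Z$. The bimeromorphic map induces a Hodge isometry on $H^2$. So $\NS(Z)$ contains a class of positive square, and $Z$ is projective by Huybrechts' criterion.

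The strict transform of $Y_M$ in $Z$ is birational to $Y$. Choose a smooth projective common model, with morphisms $\phi_1$ to $Z$ and $\phi_2$ to $\widetilde Y$. On transcendental classes, the algebraic correspondence $\phi_{2*}\phi_1^*$ induces the Hodge isometry
\[
\T_Z=\T_M\simeq\T_{Y_M}\simeq\T_Y .
\]

Let $\delta\in G\simeq E_7(-2)$ have square $-4$. By Witt's theorem, $\delta^\perp\subset H^2(Z,\Q)$ is isometric to the rational $K3$ lattice. By surjectivity of the period map, it is Hodge isometric to $H^2(S,\Q)$ for some $K3$ surface $S$. This surface is projective, as $\delta^\perp$ contains a rational $(1,1)$-class of positive square.

We obtain a Hodge isometry $H^2(S^{[3]},\Q)\simeq H^2(Z,\Q)$. Every rational Hodge isometry between the second cohomology groups of projective manifolds of $K3^{[n]}$-type is algebraic, by Markman \cite[Theorem 1.1]{Mar3}. The inclusion $H^2(S,\Q)\subset H^2(S^{[3]},\Q)$ is induced by the universal subscheme. Composing the three correspondences proves the statement.
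\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:motive}]
Let $\mathfrak n$ be the right-hand side of \eqref{eq:motive}. Proposition \ref{prop:K3} and a basis of $\NS(Y)$ give a morphism $\mathfrak m\to\hh(Y)$ whose realization is an isomorphism onto $H^2(Y,\Q)$. From it we get a morphism on $\Sym^2\mathfrak m$ by cup product, and one on $\mathfrak m(-2)$ by multiplying with the square of an ample class. By Theorem \ref{thm:primitive}, a basis of $P(Y)$ gives a morphism on $\one(-2)^{\oplus42}$.

Adding the fundamental class and the class of a point, we obtain $\Phi\colon\mathfrak n\to\hh(Y)$. It is bijective on cohomology, by \eqref{eq:H4}, hard Lefschetz and the vanishing of odd cohomology.

Since $\mathfrak t(S)^\vee(-2)\simeq\mathfrak t(S)$, we have $\mathfrak n^\vee(-4)\simeq\mathfrak n$. So the transpose of $\Phi$ gives a morphism $\Psi\colon\hh(Y)\to\mathfrak n$, which is also bijective on cohomology. By the Cayley--Hamilton theorem, the inverse of $\Psi\Phi$ on cohomology is a polynomial in $\Psi\Phi$ with rational coefficients. Hence $(\Psi\Phi)^{-1}\Psi$ is a morphism of homological motives, and it is inverse to $\Phi$.
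\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conjectures}]
(1) The decomposition \eqref{eq:motive} gives algebraic isomorphisms $H^{8-k}(\widetilde Y,\Q)\to H^k(\widetilde Y,\Q)$ for all $k\leq4$. This implies the Lefschetz standard conjecture \cite[Theorem 2.9]{Kl}, which over $\C$ implies the others.

(2) By \eqref{eq:motive}, the Hodge conjecture for $Y$ says that the Hodge classes of $\Sym^2\T_S\otimes\Q$ are algebraic. These are the self-adjoint elements of $E_Y$. The Hodge conjecture for $S\times S$ says that all elements of $E_Y$ are algebraic. If $E_Y$ is totally real, all its elements are self-adjoint \cite{Zar}. If it is a CM field, both statements are true, by Buskin \cite{Bus}; see also \cite{Huy}.

(3) If $E_Y=\Q$, the only class to consider is the identity of $\T_S$, which is algebraic. If $E_Y$ is a CM field, the Hodge conjecture holds for all powers of $S$ by \cite{RM,Bus}. It then holds for all powers of $Y$ by \eqref{eq:motive}.

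If $E_Y$ is totally real, then $\T_Y\otimes\Q$ has dimension at least $3$ over $E_Y$ \cite[Lemma 3.2]{vG}. So real multiplication is impossible when $\rk\T_Y=16-\rho(Y)$ is prime or at most $5$.

(4) By Theorem \ref{thm:motive}, the isometry $\T_S\otimes\Q\simeq\T_Y\otimes\Q$ and its inverse are algebraic. So we may replace $Y$ and $Y'$ by $K3$ surfaces. The given isometry then extends to $H^2$ by Witt's theorem, and it is algebraic by \cite{Bus}.
\end{proof}

This completes the proof of Theorem \ref{main2}. The bound quoted in the introduction follows by counting dimensions. If $Y$ has real multiplication, its period lies in an eigenspace of $E_Y$, which has dimension at most $7$. So it varies in one of countably many quadrics of dimension at most $5$.

\section{Related topics}\label{sec:related}

\subsection{The generalized Nikulin lattice on a general deformation}
On $Y_S$, the surface $Q_k$ lies over the $k$-th exceptional curve $E_k$ of the Nikulin surface $F\subset S^{[2]}$. The generalized Nikulin lattice of \cite{CGKK2} spans the space of classes $\sum t_kE_k$ with $\sum t_k=0$, and this space corresponds to $P''$. So, although $F$ does not deform with $Y$, Theorem \ref{thm:primitive} shows that its lattice $E_7(-2)$ survives rationally as a space of algebraic $2$-cycles on every projective deformation.

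\subsection{Twisted sheaves}
If $Y$ is projective, the sixfold $Z$ has Picard number $\rho(Y)+7\geq8$. It is therefore birational to a moduli space of stable twisted sheaves on a $K3$ surface, see \cite{PM}. By Theorem \ref{thm:fixed}, every projective orbifold of Nikulin type is thus birational to a fixed component of a birational symplectic involution on such a moduli space.

Our arguments control cycles only up to homological equivalence. The modular description may help with the following question.

\begin{prob}
Does the isomorphism \eqref{eq:motive} hold for Chow motives?
\end{prob}

\end{document}
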